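\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}

\title{Order convergent subsystems of quasi-polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Subsequence theorems for almost everywhere or order convergence rarely say how sparse the subsequence must be. The oldest of them, due to Marcinkiewicz and Menshov, states that every orthonormal system contains a convergence subsystem. The best general bound on its indices known to us is Karagulyan's exponential bound of 1988. We prove a quasi-polynomial bound. Every orthonormal system $\{\phi_n\}$ has a subsystem with $n_k\leq\exp\big(C(\log k\,\log\log k)^2\big)$ along which every series with square summable coefficients order converges in $L^r$ for all $r<2$. Under a weak Orlicz condition the growth is polynomial. All further subsequences satisfy Kolmogorov's strong law in the sense of order convergence.
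\end{abstract}

\maketitle

\section{Introduction}

A sequence $\{f_k\}$ of measurable functions is called a \emph{convergence system} if $\sum_ka_kf_k$ converges a.e.\ for every $a\in\ell^2$. An orthonormal system need not be a convergence system, but Marcinkiewicz \cite{Mar} and Menshov \cite{Me} proved in 1936 that it always contains one. This is the prototype of the theorems of R\'ev\'esz \cite{Re} and Koml\'os \cite{Ko} on Ces\`aro means of subsequences. It also underlies the order Banach-Saks properties of Tantrawan, Leung and Gao \cite{TLG} (see also \cite{DO}), where the means are required to be dominated as well. In \cite{TLG}, good subsequences come from an approximation by martingale differences, and the Galvin-Prikry theorem makes them hereditary. Neither step tells how much of the original sequence has to be discarded.

For orthonormal systems this is an old problem. Bennett \cite{Be} asked whether there is a single sequence $\{R_k\}$ such that every orthonormal system has a convergence subsystem $\{\phi_{n_k}\}$ with $n_k\leq R_k$ for large $k$. Kashin \cite{Kas} found such a sequence, of very rapid growth, and asked whether $R_k=k^{1+\varepsilon}$ will do. Karagulyan \cite{Kar} showed that one can take $R_k=\lambda^k$ for any $\lambda>1$. As far as we know, this has remained the best bound for general systems. The much denser subsystems studied in \cite{Bo,Ta,KL} require the functions to be bounded in $L^p$ for some $p>2$. In this paper we show that one can take
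\[
R_k=\exp\big(C(\log k\,\log\log k)^2\big)=k^{(\log k)^{1+o(1)}},
\]
and that the convergence is dominated.

We use the following terminology.

\begin{definition}
A sequence $\{f_k\}$ of measurable functions on a probability space is
\begin{enumerate}[$(1)$]
\item a \emph{Bessel sequence} if $\|\sum_ka_kf_k\|_2\leq\|a\|_2$ for all finitely supported $a$;
\item an \emph{order convergence system} in a Banach function space $X$ if, for every $a\in\ell^2$, the partial sums of $\sum_ka_kf_k$ order converge in $X$.
\end{enumerate}
\end{definition}

\begin{remark}
\begin{enumerate}
\item No universal bound exists for sequences that are merely weakly null in $L^2$. Given $\{R_k\}$, list the Rademacher functions, repeating the $j$-th one so often that every subsequence with $n_k\leq R_k$ for large $k$ contains it at least $j$ times, for all large $j$. No such subsequence is a convergence system.
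\item We do not settle Kashin's question, and polynomial growth for general systems remains open. Our majorant belongs to $L^r$ for every $r<2$. We do not claim that it belongs to $L^2$.
\end{enumerate}
\end{remark}

The paper is arranged as follows. Section 2 contains four general lemmas. Section 3 proves the main result, Theorem \ref{main}, and a polynomial bound under an Orlicz condition, Theorem \ref{orlicz}. Section 4 deduces hereditary order convergence of weighted Ces\`aro means, and extends the bound to all systems of convergence in measure.

The subsystem is chosen at random. Following Bourgain \cite{Bo} (see also \cite{Ta}), we reveal the terms of a series roughly in order of decreasing coefficients, and we pay for the choice of the earlier terms by an entropy count. In that order the terms behave like martingale differences. The partial sums, however, are taken in another order, and rearranged martingale differences can have large partial sums. This happens for the Haar system, where the supports of later terms follow the signs of earlier ones. We prevent it by first passing to a set of functions whose squares cannot be concentrated on a prescribed set (Lemma \ref{reg}). That lemma is a multiplicative weights argument of the kind used in \cite{TTV}. The chaining in Lemma \ref{chain} is a variant of Billingsley's \cite[\S12]{Bi}. For a related maximal inequality under limited independence, see \cite{Na}.

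\subsection{Some definitions and basic facts}
All functions are real and are defined on a probability space $(\Omega,\mu)$. We write $\int f=\int f\,\mathrm d\mu$ and $\langle f,g\rangle=\int fg$. A \emph{density} is a function $w\geq0$ with $\int w=1$. The symbol $\log$ denotes the logarithm to base $2$, and $C$ denotes an absolute constant that may change from line to line. In a Banach function space $X$, order convergence of a sequence means a.e.-convergence together with domination by a member of $X$.

Given $\{f_k\}$ and a scalar sequence $a$, put
\[
M(a)=\sup_m\Big|\sum_{k\leq m}a_kf_k\Big|.
\]
Subsequences of Bessel sequences are Bessel sequences. If $\{f_k\}$ is a Bessel sequence, then $\|f_k\|_2\leq1$ and, by duality,
\begin{equation}\label{bessel}
\sum_k\langle g,f_k\rangle^2\leq\|g\|_2^2,\qquad g\in L^2.
\end{equation}
The usual proof of the Rademacher-Menshov inequality \cite{KS} needs only the Bessel property. Thus
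\begin{equation}\label{RM}
\|M(a)\|_2\leq C\log(2N)\,\|a\|_2\quad\text{if }a_k=0\text{ for }k>N.
\end{equation}
We also use the smoothness inequality for $\ell^p$, $2\leq p<\infty$ (see \cite{BCL}):
\begin{equation}\label{smooth}
\|y+h\|_p^2+\|y-h\|_p^2\leq2\|y\|_p^2+2(p-1)\|h\|_p^2.
\end{equation}
Throughout the paper,
\[
N_i=2^{2^i}\quad\text{and}\quad p_i=2^{i+1},\qquad i\geq0.
\]
Note that $N_{i+1}=N_i^2$, $N_i^{1/p_i}=\sqrt2$ and $N_0N_1\cdots N_i\leq N_i^2$.

\section{Selection of subsequences -- general results}

The first lemma finds a large subfamily of a family of densities, almost all of whose members pass any given test against one fixed density.

\begin{lemma}\label{reg}
Let $Q$ be a finite nonempty set, let $\{v_n\}_{n\in Q}$ be densities bounded by $H\geq1$, and let $0<\gamma,\delta<1$. There are a set $P\subseteq Q$ with $|P|\geq\delta^{(\ln H)/\gamma}|Q|$ and a density $w$ such that, for every bounded measurable $u$,
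\[
\Big|\Big\{n\in P:\int uv_n>\gamma+\ln\int e^uw\Big\}\Big|\leq\delta|P|.
\]
\end{lemma}

\begin{proof}
Start with $P=Q$ and $w=1$. If the conclusion fails for some $u$, replace $P$ by the displayed subset and $w$ by $we^u/\int e^uw$, and repeat. Each step keeps more than a fraction $\delta$ of $P$. For every $n$ that is kept, the relative entropy $\int v_n\ln(v_n/w)$ decreases by
\[
\int uv_n-\ln\int e^uw>\gamma.
\]
This entropy is nonnegative, and initially it is at most $\ln H$. So there are at most $(\ln H)/\gamma$ steps.
\end{proof}

The next lemma is the only probabilistic step. For each $k\geq2$, let $P_k$ be a finite nonempty set and let $\mathcal L_k$ be a set of at most $k^s$ \emph{labels}. A \emph{word} is a finite sequence
\[
\sigma=\big((k_1,\ell_1),\dots,(k_m,\ell_m)\big),\qquad \ell_j\in\mathcal L_{k_j},
\]
with distinct $k_j$. A \emph{rejection rule} assigns a subset of $P_{k_m}$ to each such word and each choice of $n_{k_1}\in P_{k_1},\dots,n_{k_{m-1}}\in P_{k_{m-1}}$. Once all $n_k\in P_k$ are chosen, we say that $k_j$ is \emph{rejected} in $\sigma$ if $n_{k_j}$ lies in the set assigned to the first $j$ letters of $\sigma$ and to $n_{k_1},\dots,n_{k_{j-1}}$.

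\begin{lemma}\label{select}
Suppose that every subset of $P_k$ assigned by the rule has at most $k^{-4(s+3)}|P_k|$ elements. Then one can choose $n_k\in P_k$, $k\geq2$, with the following property. For every word, and all real $b_1,\dots,b_m$ such that $b_j^2/\log k_j$ is nonincreasing in $j$,
\[
\sum_{k_j\text{ rejected}}b_j^2\leq\frac14\sum_{j=1}^mb_j^2.
\]
\end{lemma}

\begin{proof}
Choose the $n_k$ independently and uniformly. For a word $\sigma$ of length $m$, put
\[
Z_\sigma=\prod_{k_j\text{ rejected}}k_j^{4(s+3)}\prod_{j=1}^mk_j^{-(s+3)}.
\]
Given $n_{k_1},\dots,n_{k_{j-1}}$, the probability that $k_j$ is rejected is at most $k_j^{-4(s+3)}$. Hence $\mathbb EZ_\sigma\leq2^m\prod_jk_j^{-(s+3)}$. Since $\sum_{k\geq2}k^{-3}<\frac14$,
\[
\mathbb E\sum_\sigma Z_\sigma\leq\sum_{m\geq1}\Big(2\sum_{k\geq2}k^{-3}\Big)^m<1.
\]
Fix a choice with $Z_\sigma<1$ for all $\sigma$. Applying this to the initial segments of a word gives
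\[
\sum_{j\leq q,\ k_j\text{ rejected}}\log k_j\leq\frac14\sum_{j\leq q}\log k_j,\qquad 1\leq q\leq m.
\]
Put $\theta_q=b_q^2/\log k_q$ and $\theta_{m+1}=0$. Multiply the $q$-th inequality by $\theta_q-\theta_{q+1}\geq0$ and sum over $q$.
\end{proof}

We turn to two deterministic lemmas. Let $V_i$ be $\mathbb R^{N_i}$ with the $\ell^{p_i}$-norm, written $\|\cdot\|$. For $1\leq j\leq N_i$, let $e_j\in V_i$ be the \emph{step vector} whose coordinates are $0$ before the $j$-th one and $1$ from the $j$-th one on. Then $\|e_j\|\leq\sqrt2$. Put $\Sigma_i=\bigcup_j\mathbb Re_j$.

\begin{lemma}\label{taylor}
Let $K\subseteq V_i$ be nonempty, let $\kappa>0$, and put
\[
F(y)=\min\{\dist(y,K)^2,\kappa^2\}.
\]
For each step vector $e$, the right derivative $\partial_eF(y)$ of $z\mapsto F(y+ze)$ at $0$ exists and is a Borel function of $y$. Moreover, $|\partial_eF|\leq3\kappa$ and
\[
F(y+ze)-F(y)-z\,\partial_eF(y)\leq\min\{2p_iz^2,\,6\kappa|z|\},\qquad z\in\mathbb R.
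\]
\end{lemma}

\begin{proof}
By \eqref{smooth}, the function $z\mapsto\|y-y'+ze\|^2-2p_iz^2$ is concave for each $y'$. Therefore $z\mapsto F(y+ze)-2p_iz^2$ is an infimum of concave functions, and so is concave. This gives the existence of the derivative and the bound $2p_iz^2$. The derivative is a pointwise limit of continuous functions of $y$. Finally, $F$ is the square of a $1$-Lipschitz function with values in $[0,\kappa]$. Hence $z\mapsto F(y+ze)$ is $3\kappa$-Lipschitz, which gives the other bounds.
\end{proof}

Given $\Lambda>0$, let $\mathcal D_i$ be the partition of $[0,\Lambda^2)$ into half-open intervals of length $2\Lambda^2/N_i$. Thus $\mathcal D_0$ has one member, and each $J\in\mathcal D_i$ is the union of $N_i$ members of $\mathcal D_{i+1}$, its \emph{children}. If $\tau$ lies in the $j$-th child of $J$ from the left, we write $e_J(\tau)=e_j\in V_i$.

\begin{lemma}\label{chain}
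Let $\tau_1<\dots<\tau_m$ be points of $[0,\Lambda^2)$ and let $z_1,\dots,z_m$ be real numbers. For $J\in\mathcal D_i$, put $Y_J=\sum_{\tau_k\in J}z_ke_J(\tau_k)$. Then
\[
\max_q\Big|\sum_{k\leq q}z_k\Big|\leq\Big|\sum_{k=1}^mz_k\Big|+2\sum_{i\geq0}\max_{J\in\mathcal D_i}\dist(Y_J,\Sigma_i).
\]
\end{lemma}

\begin{proof}
Let $S_J=\sum_{\tau_k\in J}z_k$, and consider the $1$-Lipschitz function $\rho_J(y)=\min\{|y|,|S_J-y|\}$. Let $\nu(J)$ be the maximum of $\rho_J$ over the partial sums of $\sum_{\tau_k\in J}z_k$, including the empty one.

Fix $J\in\mathcal D_i$. The coordinate $Y_J(j)$ is the sum of the $z_k$ over the first $j$ children of $J$. Put $Y_J(0)=0$. Suppose that $\|Y_J-ze_{j_0}\|\leq d$. Then $|Y_J(j)|\leq d$ for $j<j_0$, and $|S_J-Y_J(j)|\leq2d$ for $j\geq j_0$. Hence
\[
\rho_J(Y_J(j))\leq2\dist(Y_J,\Sigma_i),\qquad 0\leq j\leq N_i.
\]
A partial sum that ends in the $j$-th child $J'$ is within $\nu(J')$ of $Y_J(j-1)$ or of $Y_J(j)$. It follows that
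\[
\nu(J)\leq2\dist(Y_J,\Sigma_i)+\max_{J'\text{ child of }J}\nu(J').
\]
For large $i$, each $J\in\mathcal D_i$ contains at most one of the points, and then $\nu(J)=0$. Iterate the last inequality, and use $|y|\leq|S_J|+\rho_J(y)$ for $J=[0,\Lambda^2)$.
\end{proof}

\section{Convergence subsystems of Bessel sequences}

This section is devoted to the following theorem and to its variant for Orlicz spaces.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that every Bessel sequence $\{\phi_n\}$, and in particular every orthonormal system, has a subsequence $f_k=\phi_{n_k}$ with the following properties.
\begin{enumerate}[$(1)$]
\item $n_k\leq\exp\big(C(\log k\,\log\log k)^2\big)$ for all $k\geq4$.
\item If $\|a\|_2\leq1$ and $\Lambda\geq2$, then
\[
\mu\Big\{\sup_m\Big|\sum_{k\leq m}a_kf_k\Big|>\Lambda\Big\}\leq C\,\frac{\log^2\Lambda}{\Lambda^2}.
\]
\item $\{f_k\}$ is an order convergence system in $L^r$ for every $1\leq r<2$.
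\end{enumerate}
\end{theorem}

We first construct the subsequence. We then prove an estimate that holds after part of the coefficient sequence has been removed, and finally we iterate it.

\subsection{The sets $P_k$}
For $t\geq0$, let $B_t=\{k\in\mathbb N:N_t\leq k<N_t^2\}$. These blocks partition $\{2,3,\dots\}$, and we write $t(k)=t$ if $k\in B_t$. Put
\[
H_t=N_t^{16},\qquad\delta_t=N_t^{-220},\qquad\gamma_t=\frac1{100(t+4)^2}.
\]
Divide $\{2,3,\dots\}$ into consecutive intervals $Q_0<Q_1<\cdots$ with
\[
|Q_t|=\Big\lceil N_t^{240}\,\delta_t^{-\ln(H_t+1)/\gamma_t}\Big\rceil.
\]
For $n\in Q_t$, let $v_n$ be the density obtained by adding a constant in $[0,1]$ to $\min\{\phi_n^2,H_t\}$. Apply Lemma \ref{reg} with $H_t+1$, $\gamma_t$ and $\delta_t$. We obtain a density $w_t$ and a set $P^t\subseteq Q_t$ with $|P^t|\geq N_t^{240}$. Split $P^t$ into consecutive sets $P_k$, $k\in B_t$, such that
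\begin{equation}\label{size}
|P_k|\geq N_t^{-3}|P^t|\geq N_t^{237}.
\end{equation}
We shall take $n_1=1$ and $n_k\in P_k$ for $k\geq2$. Any such choice is strictly increasing. It also satisfies Theorem \ref{main}(1), because $\log|Q_t|\leq C4^t(t+4)^2$ and $2^t\leq\log k$ for $k\in B_t$.

\subsection{The rejection rule}
A label for $k\in B_t$ is a triple $(\Lambda,b,\tau)$. Here $\Lambda$ is an integer with $2\leq\Lambda\leq k$, the number $b$ belongs to $N_t^{-3}\mathbb Z\cap[-1,1]$, and $\tau$ is a function of the form
\[
\tau=\sum_{u=0}^t\theta_u(1+w_u),\qquad\theta_u\in\tfrac12N_u^{-6}\mathbb Z\cap[0,2].
\]
There are at most $N_t^5$ choices of $b$, and at most $\prod_{u\leq t}N_u^9\leq N_t^{18}$ choices of $\tau$. So there are at most $k^{24}$ labels.

Only words in which all labels carry the same $\Lambda$ will matter. To the other words we assign the empty set. Fix a word with a common $\Lambda$, and write $(\Lambda,b_k,\tau_k)$ for the label attached to $k$. We read the letters in order. An index that is not rejected is called \emph{accepted}, and $f_l$ stands for $\phi_{n_l}$.

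At any stage, let $A$ be the set of indices accepted so far. For $J\in\mathcal D_i$ and $x\in\Omega$, put
\[
Y_J(x)=\sum_{l\in A,\ \tau_l(x)\in J}b_lf_l(x)\,e_J(\tau_l(x))\in V_i.
\]
Let $\lambda_i=\Lambda N_i^{-1/4}$, and define two functions on $V_i$ by
\[
F_i(y)=\min\big\{(\dist(y,\Sigma_i)-\lambda_i)_+^2,\,\Lambda^2\big\},\qquad G_i(y)=\min\{\|y\|^2,\lambda_i^2\}.
\]
Lemma \ref{taylor} applies to both. For $F_i$, take $K$ to be the closed $\lambda_i$-neighbourhood of $\Sigma_i$. For $G_i$, take $K=\{0\}$. Observe that
\begin{equation}\label{flat}
F_i(y+ze)=0\quad\text{if }\|y\|\leq\lambda_i,\ z\in\mathbb R\text{ and }e\text{ is a step vector}.
\end{equation}
Call $J\in\mathcal D_i$ \emph{marked} at $x$ if $\|Y_J(x)\|>\lambda_i$ holds now or has held at an earlier stage. Let $\Gamma_J(x)=\lambda_i^2$ if $J$ is marked at $x$, and $\Gamma_J(x)=\|Y_J(x)\|^2$ otherwise. We keep track of the two functions
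\[
\Phi=\sum_{i\geq0}(i+1)^2\sum_{J\in\mathcal D_i}F_i(Y_J),\qquad\Psi=\sum_{i\geq0}N_i^{-1/4}\sum_{J\in\mathcal D_i}\Gamma_J.
\]
Both vanish before the first letter is read.

Suppose that the next letter has index $k\in B_t$. For $x$ with $\tau_k(x)<\Lambda^2$, let $J_i$ be the member of $\mathcal D_i$ that contains $\tau_k(x)$. Let $y_i=Y_{J_i}(x)$, and let $\partial$ denote the right derivative in the direction $e_{J_i}(\tau_k(x))$. Put
\begin{align*}
g_k(x)&=\sum_{i\leq t+3}(i+1)^2\,\partial F_i(y_i),\\
h_k(x)&=\sum_{i\,:\,J_i\text{ is not marked at }x}N_i^{-1/4}\,\partial G_i(y_i),
\end{align*}
and set $g_k=h_k=0$ on $\{\tau_k\geq\Lambda^2\}$. Put also
\[
E_{k,i}=\{x:\tau_k(x)<\Lambda^2,\ \|y_i\|>\lambda_i\},\qquad U_k=\sum_{i\leq t+3}\alpha_i\mathbf 1_{E_{k,i}},
\]
where $\alpha_i=2(i+1)^2p_i$. These functions are determined by the labels read so far, including that of $k$, and by the $n_l$ of the earlier letters. By Lemma \ref{taylor} and $\Lambda\leq k$,
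\begin{equation}\label{grad}
|g_k|+|h_k|\leq Ck^2.
\end{equation}

The rule rejects those $n\in P_k$ for which at least one of the following holds:
\begin{enumerate}[(R1)]
\item $|\langle g_k,\phi_n\rangle|>k^{-4}\|g_k\|_2$ or $|\langle h_k,\phi_n\rangle|>k^{-4}\|h_k\|_2$;
\item $\gamma_t\int U_kv_n>\gamma_t+\ln\int e^{\gamma_tU_k}w_t$.
\end{enumerate}
By \eqref{bessel}, at most $2k^8\leq2N_t^{16}$ values of $n$ satisfy (R1). By Lemma \ref{reg}, at most $\delta_t|P^t|$ satisfy (R2). In view of \eqref{size}, the rejected fraction of $P_k$ is at most
\[
2N_t^{-221}+N_t^{-217}\leq N_t^{-216}\leq k^{-108}.
\]
Thus Lemma \ref{select} applies with $s=24$. \textbf{From now on, $\{n_k\}$ is the sequence that it provides.}

We record two estimates for an accepted index $k\in B_t$. First, by (R1) and \eqref{grad},
\begin{equation}\label{first}
|\langle g_k,f_k\rangle|+|\langle h_k,f_k\rangle|\leq Ck^{-2}.
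\end{equation}
Second, we claim that
\begin{equation}\label{second}
\int U_k\min\{f_k^2,H_t\}\leq1+\sum_{i\leq t+3}\alpha_iN_i^{1/8}\int_{E_{k,i}}w_t.
\end{equation}
Indeed, for $i\leq t+3$ we have
\[
\gamma_t\sum_{j\leq i}\alpha_j\leq\gamma_t(t+4)^22^{i+3}=0.08\cdot2^i\leq\ln N_i^{1/8}.
\]
For nonnegative numbers $x_i$, telescoping gives $e^{\sum_ix_i}-1\leq\sum_ix_i\,e^{\sum_{j\leq i}x_j}$. Hence
\[
e^{\gamma_tU_k}-1\leq\gamma_t\sum_{i\leq t+3}\alpha_iN_i^{1/8}\mathbf 1_{E_{k,i}}.
\]
Since $\ln\int e^uw_t\leq\int(e^u-1)w_t$ and (R2) fails for $n_k$, we obtain \eqref{second}.

\subsection{The maximal inequality}

\begin{proposition}\label{step}
Let $a$ be finitely supported with $\|a\|_2\leq1$, and let $\Lambda\geq2$ be an integer. Then $a=a'+a''$, where $a''$ is supported in the support of $a$, $\|a''\|_2\leq\frac12$, and
\[
\mu\{M(a')>C\Lambda\}\leq C\,\frac{\log^2\Lambda}{\Lambda^2}.
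\]
\end{proposition}

\begin{proof}
\emph{Step 1: the decomposition.}
For $k\geq\Lambda$, let $b_k$ be $a_k$ rounded towards $0$ to a multiple of $N_{t(k)}^{-3}$. For $k<\Lambda$, let $b_k=0$. Then $\|b\|_2\leq1$ and
\[
\sum_{k\geq\Lambda}|a_k-b_k|\leq\sum_tN_t^{-1}\leq1.
\]
Together with \eqref{RM} for the indices $k<\Lambda$, this gives
\begin{equation}\label{round}
\|M(a-b)\|_2\leq C\log\Lambda.
\end{equation}
For $k\geq2$, put
\[
\beta_k=b_k^2+N_{t(k)}^{-6},\qquad\xi_k=\beta_k(1+w_{t(k)}),\qquad\tau_k=\sum_{2\leq l<k}\xi_l+\tfrac12\xi_k.
\]
We have $\sum_k\beta_k\leq2$. Hence $(\Lambda,b_k,\tau_k)$ is a label for each $k\geq\Lambda$, and $T=\sum_k\xi_k$ satisfies $\int T\leq4$. At almost every point, the sequence $\{\tau_k\}$ is strictly increasing and bounded by $T$.

Arrange the indices with $b_k\neq0$ so that $b_k^2/\log k$ is nonincreasing, and attach these labels. This gives a word. Let $A$ be the final set of accepted indices, and put
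\[
a''=b-b\mathbf 1_A,\qquad a'=(a-b)+b\mathbf 1_A.
\]
By Lemma \ref{select}, $\|a''\|_2\leq\frac12$. By \eqref{round} and Chebyshev's inequality, it remains to show that
\begin{equation}\label{goal}
\mu\{M(b\mathbf 1_A)>C\Lambda\}\leq C\Lambda^{-2}.
\end{equation}

\emph{Step 2: the final value of $\Psi$ satisfies $\int\Psi\leq C$.}
Nothing changes when an index is rejected. Suppose that $k$ is accepted, and write $z=b_kf_k(x)$. If $\tau_k(x)\geq\Lambda^2$, nothing changes at $x$. Otherwise, the only vectors that change at $x$ are the $y_i$, and $y_i$ becomes $y_i+ze_{J_i}(\tau_k(x))$.

If $J_i$ was marked, then $\Gamma_{J_i}$ stays the same. If it was not, then $\Gamma_{J_i}$ changes from $G_i(y_i)$ to the value of $G_i$ at the new vector. By Lemma \ref{taylor}, the increment of $\Psi$ is at most
\[
b_kf_kh_k+b_k^2f_k^2\sum_i2p_iN_i^{-1/4}.
\]
By \eqref{first}, its integral is at most $Ck^{-2}+Cb_k^2$. Summing over $k\in A$ proves the claim.

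\emph{Step 3: the final value of $\Phi$ satisfies $\int\Phi\leq C$.}
Suppose that $k\in B_t$ is accepted. For $l\neq k$ we have $|\tau_l-\tau_k|\geq\frac12N_t^{-6}$. Since $\Lambda<N_t^2$, the intervals in $\mathcal D_i$ with $i\geq t+4$ have length less than $2N_t^{-12}<\frac12N_t^{-6}$. So $y_i=0$ for these $i$, and by \eqref{flat} they do not contribute to the increment of $\Phi$.

For $i\leq t+3$ we use Lemma \ref{taylor} on $E_{k,i}$. Outside $E_{k,i}$, both the increment of $F_i$ and its derivative vanish, by \eqref{flat}. We use the quadratic bound of the lemma where $f_k^2\leq H_t$, and the linear bound elsewhere. The increment of $\Phi$ is then at most
\[
b_kf_kg_k+b_k^2\,U_k\min\{f_k^2,H_t\}+Ck^2|f_k|\mathbf 1_{\{f_k^2>H_t\}}.
\]
The last term has integral at most $Ck^2H_t^{-1/2}\leq Ck^{-2}$. Using \eqref{first} and \eqref{second}, and summing over $k\in A$, we get
\begin{equation}\label{Phi}
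\int\Phi\leq C+\sum_{i\geq0}\alpha_iN_i^{1/8}\int\sum_{k\in A}b_k^2\,w_{t(k)}\mathbf 1_{E_{k,i}}.
\end{equation}

Fix $i$ and $x$. Suppose that $x\in E_{k,i}$ for some $k\in A$, and let $J\in\mathcal D_i$ contain $\tau_k(x)$. Then $J$ is marked at $x$ at the final stage. Since $Y_J(x)$ was nonzero before $k$ was read, $J$ contains at least two of the points $\tau_l(x)$, $l\in A$. Let $l_1<l_2$ be the least and the greatest of the corresponding indices. Then, at $x$,
\[
\sum_{l\in A,\ \tau_l\in J}b_l^2\,w_{t(l)}\leq\sum_{l=l_1}^{l_2}\xi_l\leq2(\tau_{l_2}-\tau_{l_1})\leq\frac{4\Lambda^2}{N_i}=4N_i^{-1/2}\,\Gamma_J,
\]
where $\Gamma_J=\lambda_i^2$ is the final value. Summing over these intervals $J$ gives
\[
\sum_{k\in A}b_k^2\,w_{t(k)}\mathbf 1_{E_{k,i}}\leq4N_i^{-1/2}\sum_{J\in\mathcal D_i}\Gamma_J.
\]
Since $\alpha_i\leq CN_i^{1/8}$, inequality \eqref{Phi} yields $\int\Phi\leq C+C\int\Psi\leq C$.

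\emph{Step 4: conclusion.}
Let $S=\sum_{k\in A}b_kf_k$, so that $\|S\|_2\leq1$. Outside a set of measure at most $C\Lambda^{-2}$ we have
\[
T<\Lambda^2,\qquad\Phi<\Lambda^2,\qquad|S|\leq\Lambda.
\]
Consider a point where these inequalities hold. All $\tau_k$ lie in $[0,\Lambda^2)$. No $F_i(Y_J)$ equals $\Lambda^2$, so $\dist(Y_J,\Sigma_i)\leq\lambda_i+F_i(Y_J)^{1/2}$ for all $J\in\mathcal D_i$. By Lemma \ref{chain} and the Cauchy-Schwarz inequality,
\[
M(b\mathbf 1_A)\leq|S|+2\sum_i\lambda_i+2\Big(\sum_i(i+1)^{-2}\Big)^{1/2}\Phi^{1/2}\leq C\Lambda.
\]
This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) was checked above. For (2), monotone convergence allows us to assume that $a$ is finitely supported. Put $\Lambda_j=\lceil(3/2)^j\Lambda\rceil$ and $a^{(0)}=a$. Given $a^{(j)}$ with $\|a^{(j)}\|_2\leq2^{-j}$, apply Proposition \ref{step} to $2^ja^{(j)}$ and $\Lambda_j$. We obtain $a^{(j+1)}$, supported in the support of $a$, such that $\|a^{(j+1)}\|_2\leq2^{-j-1}$ and
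\[
\mu\big\{M(a^{(j)}-a^{(j+1)})>C2^{-j}\Lambda_j\big\}\leq C\,\frac{\log^2\Lambda_j}{\Lambda_j^2}.
\]
The supports stay in a fixed finite set, so $M(a^{(j)})\to0$ a.e. Therefore
\[
M(a)\leq\sum_{j\geq0}M(a^{(j)}-a^{(j+1)})\leq C\sum_{j\geq0}2^{-j}\Lambda_j\leq C\Lambda
\]
outside a set of measure at most $C\Lambda^{-2}\log^2\Lambda$. Rescaling $\Lambda$ and enlarging $C$ gives (2).

It follows from (2) that $\|M(a)\|_r\leq C_r\|a\|_2$ for $1\leq r<2$, with $C_r$ depending only on $r$. Applying this to the tails of $a$ shows that the partial sums are a.e.\ Cauchy. They are dominated by $M(a)\in L^r$, which proves (3).
\end{proof}

\begin{remark}
The theorem also holds for complex functions and coefficients. Apply the real case on $\Omega\times\{0,1\}$, with the uniform measure on the second factor, to the functions equal to $\operatorname{Re}\phi_n$ on one copy of $\Omega$ and to $\operatorname{Im}\phi_n$ on the other.
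\end{remark}

\subsection{Systems bounded in an Orlicz space}
Lemma \ref{reg} is the only source of superpolynomial growth in the proof. A little more integrability makes it unnecessary.

\begin{theorem}\label{orlicz}
Let $\{\phi_n\}$ be a Bessel sequence such that, for some $\varepsilon>0$,
\[
D=\sup_n\int\phi_n^2\log^{1+\varepsilon}(2+\phi_n^2)<\infty.
\]
Then there is a subsequence with $n_k\leq k^{241}$ for all $k$ that satisfies parts $(2)$ and $(3)$ of Theorem \ref{main}, with a constant depending only on $\varepsilon$ and $D$.
\end{theorem}

\begin{proof}
Take $|Q_t|=N_t^{240}$, $P^t=Q_t$ and $w_t=1$, and omit (R2) from the rejection rule. Then $n_k\leq2N_t^{240}\leq k^{241}$ for $k\in B_t$. Condition (R2) was used only to obtain \eqref{second}. In the present case,
\[
\int U_kf_k^2\leq\sum_{i\leq t+3}\alpha_iN_i^{1/8}\mu(E_{k,i})+\int f_k^2\sum_{i\,:\,N_i^{1/8}<f_k^2}\alpha_i.
\]
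The indices in the last sum satisfy $2^i<8\log(f_k^2)$. So that sum is at most $C_\varepsilon\log^{1+\varepsilon}(2+f_k^2)$. Hence \eqref{second} holds with $C_\varepsilon D$ in place of $1$, and the rest of the proof is unchanged.
\end{proof}

\section{Hereditary properties}

\subsection{Ces\`aro means of further subsequences}
Since coefficients may vanish, parts (2) and (3) of Theorem \ref{main} pass to all further subsequences with the same constants. No Ramsey argument is needed, so the bound on the indices is preserved. We obtain a quantitative form of hereditary order convergence, with the normalization of Kolmogorov's strong law.

\begin{corollary}\label{hered}
Let $\{f_k\}$ be the subsequence given by Theorem \ref{main} or Theorem \ref{orlicz}. Let $X$ be a Banach function space that contains $L^r$ for some $1\leq r<2$. Let $\{d_j\}$ be a positive nondecreasing sequence with $\sum_jd_j^{-2}<\infty$. Then, for all $k_1<k_2<\cdots$,
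\[
\frac1{d_m}\sum_{j=1}^mf_{k_j}\xrightarrow{\ o\ }0\quad\text{in }X.
\]
\end{corollary}

\begin{proof}
The sums $T_m=\sum_{j\leq m}f_{k_j}/d_j$ converge a.e., and $\sup_m|T_m|\in L^r\subseteq X$. Summation by parts gives
\[
\frac1{d_m}\sum_{j=1}^mf_{k_j}=T_m-\frac1{d_m}\sum_{j=1}^{m-1}(d_{j+1}-d_j)T_j.
\]
The right side is dominated by $2\sup_m|T_m|$. It tends to $0$ a.e.\ because $d_m\to\infty$.
\end{proof}

In particular, the Ces\`aro means of every subsequence of $\{f_k\}$ still order converge to $0$ after multiplication by $\sqrt m/\log^{1/2+\varepsilon}(2m)$. For an arbitrary orthonormal system, the Rademacher-Menshov theorem gives this only with the exponent $3/2+\varepsilon$.

\subsection{Systems of convergence in measure}
For a.e.-convergence, the Bessel hypothesis can be replaced by convergence in measure.

\begin{corollary}
Let $\{\phi_n\}$ be measurable functions such that $\sum_na_n\phi_n$ converges in measure for every $a\in\ell^2$. Then $\{\phi_n\}$ contains a convergence system $\{\phi_{n_k}\}$ with $n_k\leq\exp\big(C(\log k\,\log\log k)^2\big)$ for all $k\geq4$.
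\end{corollary}

\begin{proof}
By the Banach-Steinhaus theorem, $a\mapsto\sum_na_n\phi_n$ is continuous from $\ell^2$ to $L^0$. The Nikishin-Maurey factorization theorem \cite{Ni,Mau} states that for every continuous linear map $W$ from a Hilbert space to $L^0$ there is a measurable $g>0$ with $\|g\,Wa\|_2\leq\|a\|$ for all $a$. Thus $\{g\phi_n\}$ is a Bessel sequence for a suitable $g>0$. Apply Theorem \ref{main} to it and divide by $g$.
\end{proof}

\end{document}
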